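Claude

*Autonomous unpublished manuscript*

UDC 531.38

# Generalized 4th Appelrot class: exact topological invariants

**Abstract.** The Kowalevski top in a double force field has three critical subsystems with two degrees of freedom. Exact topological invariants are known for two of them. The third, which generalizes the 4th Appelrot class, has been analysed only roughly. We replace its singular phase space by a smooth orientable manifold and find admissible bases on the Liouville tori for all 22 arcs of the bifurcation diagram. The components of the non-singular isoenergy levels fall into exactly 13 Liouville classes, of which the rough invariant separates only 8. We list their marked molecules and identify the underlying manifolds. These include the lens space $L(4,1)$, the Heisenberg nilmanifold and an irreducible graph manifold that is not Seifert fibered.

## 1. Initial relations

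The Kowalevski top in a double field [1, 2] is the system

$$\dot{\mathbf M}=\mathbf M\times\boldsymbol\omega+\mathbf e_1\times\boldsymbol\alpha+\mathbf e_2\times\boldsymbol\beta,\qquad \dot{\boldsymbol\alpha}=\boldsymbol\alpha\times\boldsymbol\omega,\qquad \dot{\boldsymbol\beta}=\boldsymbol\beta\times\boldsymbol\omega,\tag{1}$$

where $\mathbf M=(2\omega_1,2\omega_2,\omega_3)$. Its phase space $P^6$ is given by $|\boldsymbol\alpha|=a$, $|\boldsymbol\beta|=b$, $\boldsymbol\alpha\cdot\boldsymbol\beta=0$, with $a>b>0$. The critical set of its integrals contains three four-dimensional subsystems $\mathfrak M,\mathfrak N,\mathfrak O$ [3]. The exact topology of $\mathfrak M$ was found by Zotev [4], and that of $\mathfrak N$ by Kharlamov [5].

For $\mathfrak O$, Kharlamov obtained the partial integrals, the admissible set and a separation of variables [6, 7]. He then used Boolean functions to count the tori and describe the critical surfaces [8, 9]. The atlas of Kharlamov and Ryabov [10] adds the types of the critical points and the rough invariants of the whole system. These works show which tori and atoms occur in $\mathfrak O$. To our knowledge, the way they are glued has not been determined. We determine it in Theorems 2 and 3, following the approach through singular points of Bolsinov, Richter and Fomenko [11]. The integers left free by the local models are fixed by a monotone angle and a symplectic orientation rule.

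Put $c=a^2-b^2$, $\boldsymbol\gamma=\boldsymbol\alpha\times\boldsymbol\beta$ and, as in [7],

$$w=\omega_1+i\omega_2,\quad X=\alpha_1-\beta_2+i(\alpha_2+\beta_1),\quad Y=\alpha_1+\beta_2+i(\alpha_2-\beta_1),\quad Z=\alpha_3+i\beta_3 .$$

With $\kappa=w^2+X$, the energy and the Kowalevski integral are $H=|w|^2+\frac12\omega_3^2-\operatorname{Re}Y$ and $K=|\kappa|^2$. We have

$$\dot w=-\tfrac i2(\omega_3w+Z),\qquad \dot Z=\tfrac i2(X\bar w-\bar Yw),\qquad \dot\kappa=-i\omega_3\kappa,\tag{2}$$

$$\begin{gathered}Z^2+X\bar Y=c,\qquad |X|^2+|Z|^2=a^2+b^2-2\gamma_3,\\ c\alpha_3^2=(a^2-\gamma_3)^2-a^2|X|^2,\qquad c\beta_3^2=b^2|X|^2-(b^2-\gamma_3)^2 .\end{gathered}\tag{3}$$

The set $\mathfrak O$ intersects itself [10]. To separate its sheets we treat the constant $s\ne0$ of its partial integral as an extra coordinate. Let $\mathbf f=\boldsymbol\alpha+s\mathbf e_1$ and $\mathbf g=\boldsymbol\beta+s\mathbf e_2$, and define $\mathcal O\subset P^6\times(\mathbb R\setminus0)$ by

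$$u_1:=\mathbf M\cdot\mathbf f=0,\qquad u_2:=\mathbf M\cdot\mathbf g=0,\qquad \mathbf N:=2\,\mathbf f\times\mathbf g-sM_3\mathbf M=0.\tag{4}$$

The equations $u_1+iu_2=0$ and $N_1+iN_2=0$ read

$$(\bar Y+2s)w+X\bar w+\omega_3Z=0,\qquad X\bar Z-(Y+2s)Z=2s\omega_3w.\tag{5}$$

The equation $N_3=0$ gives the energy:

$$h=s+\gamma_3/s+|w|^2,\qquad \tau:=|X|^2+|Z|^2-2s|w|^2=a^2+b^2-2s(h-s).\tag{6}$$

In [7], $\mathfrak O$ is defined for $w\neq0$ by the first equation (5) and by $\bar XZw+X\bar Z\bar w+(\tau-|X|^2)\omega_3=0$. Given the first equation, the left side of the second equals $\bar w(N_1+iN_2)$. The relation $N_3=0$ then follows: if $Z\ne0$, because $\mathbf N\perp\mathbf f,\mathbf g$; if $Z=0$, because then $\omega_3=0$ and $\mathbf f\parallel\mathbf g$. Thus $\mathcal O$ and $\mathfrak O$ coincide where $w\ne0$.

Let $S$ denote $s$ as a function on $\mathcal O$, and let $\mathcal F=(S,H)$. Put

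$$h_\pm=s\pm\frac{ab}s,\qquad \Delta=\frac{(s^2-a^2)(s^2-b^2)}{s^2},\qquad h_K=\begin{cases}2s+\sqrt\Delta,&0<|s|<b,\\ 2s-\sqrt\Delta,&s>a.\end{cases}$$

We use the following known results, rewritten in the coordinates $(s,h)$.

**Theorem 1** (Kharlamov [6–8]).

1. *The image of $\mathcal F$ is the closure in $\{s\ne0\}$ of the chambers of Table 1. Over a point of a chamber with $\tau\ne0$, the fiber consists of the indicated number of tori.*
2. *The integral $K$ equals $k(s,h)=(h-2s)^2-\Delta$.*
3. *At a point with $w\ne0$, the induced symplectic form is non-degenerate if and only if $D=(s^2-ab)^2+2s^3(h_+-h)\ne0$.*

**Table 1.** Chambers and their boundary arcs.

| Chamber | $s$ | Lower boundary | Upper boundary | Tori |
|---|---|---|---|---|
| I | $(-a,-b)$ | $\zeta_1:\ h_+$ | $\zeta_2:\ h_-$ | 1 |
| II | $(-b,0)$ | $\delta_1:\ h_K$ | $\zeta_3:\ h_-$ | 2 |
| III | $(-a,-b)$ | $\zeta_2$ | none | 2 |
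| IV | $(-b,0)$ | $\zeta_3$ | none | 2 |
| V | $(0,b)$ | $\delta_2:\ h_K$ | $\zeta_6:\ h_+$ | 2 |
| VI | $(b,a)$ | $\zeta_4:\ h_-$ | $\zeta_7:\ h_+$ | 1 |
| VII | $(a,\infty)$ | $\zeta_5:\ h_-$ | $\zeta_8:\ h_+$ | 2 |
| VIII | $(0,b)$ | $\zeta_6$ | none | 2 |
| IX | $(b,a)$ | $\zeta_7$ | none | 2 |
| X | $(a,\infty)$ | $\zeta_8$ | $\delta_3:\ h_K$ | 4 |

The regions XI–XIII of [8] are the parts $\tau<0$ of our VIII–X. The vertical boundaries form eleven more arcs, given by their intervals of $h$:

- on $s=-a$: $\xi_1=(-a-b,\,b-a)$, $\xi_2=(b-a,\infty)$;
- on $s=a$: $\xi_3=(a-b,\,a+b)$, $\xi_4=(a+b,\,2a)$, $\xi_5=(2a,\infty)$;
- on $s=-b$: $\eta_1=(-a-b,\,-2b)$, $\eta_2=(-2b,\,a-b)$, $\eta_3=(a-b,\infty)$;
- on $s=b$: $\eta_4=(b-a,\,2b)$, $\eta_5=(2b,\,a+b)$, $\eta_6=(a+b,\infty)$.

The arcs end at three *tangency points* $(-b,-2b)$, $(b,2b)$, $(a,2a)$ and at eight other points, which we call *nodes*.

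## 2. Phase space and critical points

Some orbits that are degenerate in $P^6$ [10] are non-degenerate in $\mathcal O$, so we establish the local facts directly on $\mathcal O$.

**Lemma 1.** *The set $\mathcal O$ is a smooth orientable invariant four-manifold. If $|s|<b$ or $|s|>a$, then $M_3\ne0$.*

*Proof.* For constant $s$, system (1) gives

$$2\dot u_1=-N_2,\qquad 2\dot u_2=N_1,\qquad \dot{\mathbf N}=\mathbf N\times\boldsymbol\omega+s(u_2\mathbf e_1-u_1\mathbf e_2).$$

So $\mathcal O$ is invariant, and the rank of $d(u_1,u_2,\mathbf N)$ is constant along its trajectories.

Equations (4) say that $L\wedge L=0$ for the bivector

$$L=*\mathbf M+\mathbf f\wedge\mathbf e_4+\mathbf g\wedge\mathbf e_5+\tfrac s2M_3\,\mathbf e_4\wedge\mathbf e_5\in\Lambda^2\mathbb R^5,$$

where $*$ is the Hodge star of $\mathbb R^3$. Since $a\ne b$, we have $L\ne0$. The non-zero decomposable bivectors form a smooth cone of codimension 3. Its normal space at a bivector with plane $\Pi$ is $\Lambda^2(\mathbb R^5/\Pi)$, which is canonically oriented. It therefore suffices to show that the above rank is 3 at one point of each trajectory.

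If $M_3\ne0$, then $\partial\mathbf N/\partial\mathbf M$ is invertible. Let $M_3=0$, so that $\mathbf f\parallel\mathbf g$. The components $f_1,f_2,g_1,g_2$ cannot all vanish on a whole trajectory, since it would be an equilibrium with $\mathbf f=\mathbf g=0$. By symmetry, assume $(f_1,f_2)\ne0$ and $\mathbf g=t\mathbf f$. Then $\mathbf d=\boldsymbol\beta-t\boldsymbol\alpha=-s(\mathbf e_2-t\mathbf e_1)\neq0$.

A rotation $\boldsymbol\Omega$ of $\boldsymbol\alpha,\boldsymbol\beta$ and a variation $\delta s$ give $\delta\mathbf N=2\mathbf f\times(\boldsymbol\Omega\times\mathbf d-\mathbf d\,\delta s/s)$. These vectors fill a plane. Varying $M_1,M_2$ changes $u_1$ and leaves $\mathbf N$ fixed. So the rank is 3.

Finally, $|\mathbf d|^2=b^2+t^2a^2=s^2(1+t^2)$ shows that $M_3=0$ implies $b\le|s|\le a$. ∎

The map $\mathcal F$ is proper over $\{s\ne0\}$, because $H$ is proper on $P^6$. The manifold $\mathcal O$ contains three surfaces of pendulum motions:

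- $P_1$: $\mathbf f=0$, $\boldsymbol\omega\parallel\mathbf e_1$. It lies over the arcs $\xi_i$.
- $P_2$: $\mathbf g=0$, $\boldsymbol\omega\parallel\mathbf e_2$. It lies over the arcs $\eta_i$.
- $P_3$: $w=Z=0$, $\gamma_3=\pm ab$, $h=h_\pm(s)$. It lies over the arcs $\zeta_i$.

**Lemma 2.** *All critical points of $\mathcal F$ lie in $P_1\cup P_2\cup P_3\cup\{\kappa=0\}$.*

*Proof.* Put $\Xi=\bar X\kappa$. The point $\boldsymbol\rho=(\alpha_3,\beta_3,\gamma_3)$ lies on an ellipsoid $E$. By (3) and (6), $|X|^2$ and $|w|^2$ are smooth functions of $(s,h,\boldsymbol\rho)$. Moreover,

$$|\Xi|^2=k|X|^2,\qquad 2\operatorname{Re}\Xi=k+|X|^2-|w|^4.\tag{7}$$

Using (3), then the second and the first equation (5), we get

$$cX-\tau Y=X\bar Z^2+(2s|w|^2-|Z|^2)Y=2s(|Z|^2+\omega_3w\bar Z+|w|^2Y)=2s(\tau-\Xi).\tag{8}$$

Multiplication by $\bar X$ gives $2s(\tau-\Xi)\bar X=c(|X|^2-\tau)+\tau\bar Z^2$.

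Suppose that $Xw\ne0$ and $\Xi\ne\tau$. Then $X$, $Y$, $w$, $\omega_3$ are found in turn, locally, as smooth functions of $(s,h,\boldsymbol\rho,\Xi)$. So the map $\pi=(s,h,\boldsymbol\rho,\Xi)$ is an immersion at such points. If $\operatorname{Im}\Xi\ne0$, both conditions hold, and (7) expresses $\Xi$ smoothly through $(s,h,\boldsymbol\rho)$. Then $(s,h,\boldsymbol\rho)$ are local coordinates and $\mathcal F$ is regular.

Thus $\operatorname{Im}\Xi=\operatorname{Im}(\bar Xw^2)\equiv0$ on a critical trajectory. If $w\equiv0$, the trajectory lies in $P_3$. Suppose that $\kappa\ne0$, and take a time interval on which $w\ne0$. There $X/w^2$ and $\kappa/w^2$ are real. By (2), the logarithmic derivative of $\kappa/w^2$ is $\ell=iZ/w$, so $\ell$ is real too.

Again by (2), $0=2\operatorname{Im}\dot\ell=\ell\omega_3-\operatorname{Im}Y$. The first equation (5), divided by $w$, gives $\ell\omega_3+\operatorname{Im}Y=0$. Hence $\operatorname{Im}Y=0$, and $\operatorname{Im}X=0$ by (8). So $\alpha_2=\beta_1=0$ and $\alpha_3\beta_3=0$. By analyticity, $\boldsymbol\alpha\equiv\pm a\mathbf e_1$ or $\boldsymbol\beta\equiv\pm b\mathbf e_2$. Now (4) places the trajectory in $P_1$ or $P_2$. ∎

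In particular, the curve $\tau=0$ does not separate chambers.

**Lemma 3.** *Over the 22 open arcs, the critical set consists of non-degenerate circles. The pendulum separatrices are also non-degenerate. The fiber over a tangency point consists of pendulum orbits only.*

*Proof.* The Hessian of an integral along its critical set is invariant under the flow. So it is enough to check one point of each trajectory.

On $P_2$, take the lowest position $\boldsymbol\alpha=a\mathbf e_1$, where $h=M_2^2/4-a+s$. The equations $u_1=N_2=N_3=0$ show that $\beta_1,M_3$ are transversal coordinates. To leading order,

$$\alpha_2=\frac{a\beta_1}s,\qquad \beta_3=-\frac{sM_2M_3}{2(a+s)},\qquad g_2=\frac{2\alpha_2\beta_1+sM_3^2}{2(a+s)}.$$

Substitution in $b^2=|\mathbf g-s\mathbf e_2|^2$ gives

$$S^2-b^2=\frac{a-s}{a+s}\,\beta_1^2+\frac{s^2(2s-h)}{(a+s)^2}\,M_3^2+\dots$$

This form is non-degenerate unless $h=2s$, that is, except over the tangency points. For $P_1$, interchange the two fields.

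On $P_3$, take the lowest position $\boldsymbol\alpha=a\mathbf e_1$, $\boldsymbol\beta=b'\mathbf e_2$ with $b'=\pm b$. There $sM_3^2=2(a+s)(b'+s)\ne0$, and $\alpha_3,\beta_3$ are transversal coordinates. To first order, $M_1=-M_3\alpha_3/(a+s)$ and $M_2=-M_3\beta_3/(b'+s)$. Then (3) and (6) give the non-degenerate expansion

$$\tau-(a-b')^2=s(a-b')\Bigl[\frac{\beta_3^2}{b'(b'+s)}-\frac{\alpha_3^2}{a(a+s)}\Bigr]+\dots$$

Now consider a trajectory with $\kappa=0$. On it $w\not\equiv0$, because $|\kappa|=a\mp b$ on $P_3$. Suppose that $\beta_3\equiv0$. Then $(\omega_1,\omega_2,0)\parallel\boldsymbol\beta$, and $u_2=0$ gives $\beta_2=-b^2/s$. So $\boldsymbol\beta$ is constant and $M_3\equiv0$. If also $|s|=b$, the trajectory lies in $P_2$. The case $\alpha_3\equiv0$ is symmetric.

At a tangency point $k=0$ and $h=2s$, so (6) gives $\gamma_3=s^2-s|X|$. By (3), $\beta_3\equiv0$ if $|s|=b$, and $\alpha_3\equiv0$ if $s=a$. This proves the last assertion of the lemma.

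Over $\delta_i$ we have $M_3\ne0$, so each trajectory has a point with $w\alpha_3\beta_3\ne0$. Also $\tau\ne0$, since $\tau=0$ implies $4s^2k=c^2$. Hence $\pi$ is an immersion at this point. By (7), the image of $d\pi$ satisfies

$$dk=0,\qquad 2\operatorname{Re}d\Xi=d(|X|^2-|w|^4).$$

These two equations are independent, as $\partial k/\partial h\ne0$, so they define the image. By (3), $\gamma_3$ and $|X|^2$ are local coordinates on $E$. Therefore $ds$, $\operatorname{Re}d\Xi$ and $\operatorname{Im}d\Xi$ are independent. Since $d\Xi=\bar X\,d\kappa$, the function $K=|\kappa|^2$ has a non-degenerate circle of minima on the level $S=s$. ∎

By the Morse–Bott lemma with parameters and properness, the atoms along each open arc form a trivial family. This holds whether or not the symplectic form degenerates on the arc.

We use the standard atoms [12]. The 2-atoms $A$, $B$, $C_2$ are neighbourhoods of an extremum, of a figure eight, and of two great circles on a sphere. Their products with a circle have the same names. The 3-atom $A^*$ is $(B\times S^1)/\mathbb Z_2$.

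We also use the classification of non-degenerate singular leaves with one equilibrium ([13, 14], [12, Ch. 9]). Suppose that such a leaf is compact, that all its critical points are non-degenerate, and that the nearby critical values lie on two transversal curves. Then a saturated neighbourhood is fiberwise homeomorphic to $A\times A$ for a center–center point and to $A\times B$ for a center–saddle point. For a saddle–saddle point it is one of

$$B\times B,\qquad (B\times C_2)/\mathbb Z_2,\qquad (B\times D_1)/\mathbb Z_2,\qquad (C_2\times C_2)/\mathbb Z_2^2 .$$

Up to order, the numbers of tori in the four quadrants of these models are $(1,2,2,4)$, $(1,2,2,2)$, $(1,1,2,3)$ and $(1,1,1,2)$ respectively.

In the second model the involution acts on $B$ as the central symmetry. On $C_2$ it swaps the two vertices and the two boundary circles on one side. It turns each boundary circle on the other side by a half-turn.

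**Lemma 4.** *The nodes have the following models:*

- *$A\times A$ at $(-a,-a-b)$, $(-b,-a-b)$ and $(b,b-a)$;*
- *$A\times B$ at $(-a,b-a)$ and $(a,a-b)$;*
- *$(B\times C_2)/\mathbb Z_2$ at $(-b,a-b)$ and $(b,a+b)$, where $B$ corresponds to $P_2$ and $C_2$ to $P_3$;*
- *$B\times B$ at $(a,a+b)$.*

*Proof.* Over each node lies one equilibrium. The surface $P_3$ meets there one surface $P_j$, $j\in\{1,2\}$, and their tangent planes are symplectic and skew-orthogonal. Put

$$F_1=H-h_\pm(S),\qquad F_2=h_\pm(S)-\mathrm{const},\tag{9}$$

with both functions vanishing at the node. By the expansions in Lemma 3, $dF_1=0$ on $P_3$ and $dF_2=0$ on $P_j$. On the other surface, each function equals the pendulum energy up to a constant. So the equilibrium is non-degenerate. A pendulum in its lower position gives a center, and one in its upper position gives a saddle.

The symplectic form is non-degenerate on the whole fiber. Indeed, $D>0$ at the nodes, non-degeneracy is an open flow-invariant condition, and every trajectory of the fiber either enters $\{w\ne0\}$ or tends to the equilibrium. The classification therefore applies.

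Each node borders a chamber with one torus, so its fiber is connected. Table 1 now selects the saddle–saddle models. In $(B\times C_2)/\mathbb Z_2$, the two arcs between chambers with two tori carry $C_2$ and $2A^*$. The fibers over $\zeta_3$ and $\zeta_6$ are disconnected, because $M_3\neq0$ and takes both signs on them. So these arcs carry $2A^*$, which identifies the factors. ∎

## 3. Cycles on the Liouville tori

In each model, direct the level circles of the factors so that they follow the flow on the pendulum surfaces. Let $\mathbf p$ be the homology class of the circle belonging to $P_1$ or $P_2$, and $\mathbf q$ that of the circle belonging to $P_3$. The chambers are simply connected, so these classes extend over the adjacent chambers.

At the nodes $(-b,a-b)$ and $(b,a+b)$ we write $(\mathbf p,\mathbf q)=(\mathbf x,\mathbf y)$. At $(a,a+b)$ we write $(\mathbf p,\mathbf q)=(\mathbf z,\mathbf y)$. The two meanings of $\mathbf y$ in VI and IX agree, since both are the fiber of the atom on $\zeta_7$, directed by the flow.

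These pairs are bases of the integer homology of the tori, except in II and V. There the involution maps the product torus to itself, and the lattice also contains $(\mathbf x+\mathbf y)/2$.

**Lemma 5.** *In the chambers I, III, VI, VII, orient the tori by $(\operatorname{sgrad}H,\operatorname{sgrad}S)$. Then $(\mathbf p,\mathbf q)$ is negatively oriented at the nodes $(-b,-a-b)$ and $(b,a+b)$, and positively oriented at the other six.*

*Proof.* In these chambers $D>0$, so the orientation is defined and continuous. At the equilibrium, the symplectic orientation is the product of those of the two pendulum surfaces. Hence $(\partial_{F_1},\mathbf p,\partial_{F_2},\mathbf q)$ orients the model in the same way as $(\partial_{F_1},\operatorname{sgrad}F_1,\partial_{F_2},\operatorname{sgrad}F_2)$. By (9),

$$\operatorname{sgrad}F_1\wedge\operatorname{sgrad}F_2=h_\pm'(s)\,\operatorname{sgrad}H\wedge\operatorname{sgrad}S .$$

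The factor $1\mp ab/s^2$ is negative exactly at the two stated nodes. ∎

It follows that $\mathbf z=-\mathbf x+j\mathbf y$ in VI for some integer $j$. In the homology of the atom on $\zeta_7$, each of the cycles $\mathbf x,\mathbf z$ of VI is the sum of the corresponding cycles on the two tori of IX. On those tori, therefore, $\mathbf z=-\mathbf x+j_i\mathbf y$ with $j_1+j_2=j$.

The reversal $\mathbf M\mapsto-\mathbf M$ swaps the two tori of IX, since they adjoin the two opposite rotations over $\xi_4$. It changes the signs of $\mathbf x,\mathbf y,\mathbf z$, which are the directed fibers over $\eta_6,\zeta_7,\xi_4$. Hence $j_1=j_2=j/2$.

From now on we orient the tori so that the intersection numbers are

$$\mathbf x\wedge\mathbf y=2\ \text{ in II, V},\qquad \mathbf x\wedge\mathbf y=1\ \text{ in I, III, IV, VI, VIII, IX},\qquad \mathbf y\wedge\mathbf z=1\ \text{ in VI, VII, IX, X}.$$

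These conditions are compatible. By the product models, the orientations agree across all interior arcs.

Let $\varphi,\psi$ be the Euler angles of proper rotation and precession, with $\boldsymbol\gamma$ as the vertical. The angle $\phi_\pm=\varphi\pm\psi$ is defined modulo $2\pi$ wherever $\gamma_3\ne\mp ab$.

**Lemma 6.** *Take $\phi=\phi_-$ over $\delta_1\cup\mathrm{II}\cup\zeta_3$. Take $\phi=\phi_+$ over $\delta_2\cup\mathrm V\cup\zeta_6$ and over $\delta_3\cup\mathrm X\cup\zeta_8$. Then $\phi$ is defined there and $M_3\dot\phi>0$.*

*Proof.* On these sets $M_3\ne0$. If $\gamma_3=\mp ab$, then $Z=0$, and $w=0$ by (5). This gives $h=h_\mp(s)$, which does not hold on the set in question.

Put $M_*=\mathbf M\cdot\boldsymbol\gamma/(ab)$. Euler's kinematic equations give

$$\dot\phi_\pm=\omega_3\pm\frac{\omega_1\gamma_1+\omega_2\gamma_2}{ab\pm\gamma_3}=\frac{M_3}2+\frac{ab\,(M_3\pm M_*)}{2(ab\pm\gamma_3)} .$$

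Expanding $|\mathbf M|^2$ in the frame $\boldsymbol\alpha,\boldsymbol\beta,\boldsymbol\gamma$ and using (4), we get

$$M_*^2-M_3^2=(1-s^2/a^2)M_1^2+(1-s^2/b^2)M_2^2 .$$

For $s>a$ this gives $|M_*|\le|M_3|$, which proves the claim. For $|s|<b$ it gives $|M_*|\ge|M_3|>0$. Each component of the preimage then contains a rotation from $P_3$, on which $\pm M_*=M_3$. So $\pm M_*$ has the sign of $M_3$ on the whole component. ∎

We traverse each line $h=\mathrm{const}$ in the direction of increasing $|s|$, and accordingly call the boundary tori of an atom *incoming* or *outgoing*. We orient the energy level so that the above orientation is the boundary orientation on outgoing tori.

An *admissible basis* $(\lambda,\mu)$ [12, Ch. 4] has $\lambda\wedge\mu=1$ on outgoing tori and $\lambda\wedge\mu=-1$ on incoming tori. For the atom $A$, the cycle $\lambda$ vanishes in the solid torus, and $\mu$ is homologous to the core directed by the flow. For a saddle atom, $\lambda$ is the Seifert fiber directed by the flow. In the rational homology of the atom, the sum of the cycles $\mu$ is $0$ for $B$ and $C_2$, and $\lambda/2$ for $A^*$.

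**Theorem 2.** *The cycles satisfy*

$$\mathbf z=2\mathbf y-\mathbf x\ \text{ in VI},\qquad \mathbf z=\mathbf y-\mathbf x\ \text{ in IX}.\tag{10}$$

*Tables 2 and 3 give admissible bases on all 22 arcs. In Table 3, $\lambda=v$ on an outgoing torus and $\lambda=-v$ on an incoming one.*

**Table 2.** Saddle arcs.

| Arcs | Atoms | $\lambda$ | $\mu$, incoming | $\mu$, outgoing |
|---|---|---|---|---|
| $\eta_2,\eta_5$ | $B$ | $\mathbf x$ | $(\mathbf x-\mathbf y)/2$ | $\mathbf y-\mathbf x$ |
| $\eta_3,\eta_6$ | $C_2$ | $\mathbf x$ | $-\mathbf y$ | $\mathbf y$ |
| $\zeta_2,\zeta_7$ | $B$ | $\mathbf y$ | $\mathbf x$ | $-\mathbf x$ |
| $\zeta_3,\zeta_6$ | $2A^*$ | $\mathbf y$ | $(\mathbf x+\mathbf y)/2$ | $-\mathbf x$ |
| $\zeta_8$ | $2B$ | $\mathbf y$ | $-\mathbf z$ | $\mathbf z$ |
| $\xi_3,\ \xi_4$ | $B,\ 2B$ | $\mathbf z$ | $\mathbf y$ | $-\mathbf y$ |

**Table 3.** Boundary arcs, with one atom $A$ for each torus.

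| Arcs | Chambers | Vanishing cycle $v$ | Core $\mu$ |
|---|---|---|---|
| $\delta_1,\delta_2$ | II, V | $(\mathbf x-\mathbf y)/2$ | $\mathbf x$ |
| $\delta_3$ | X | $\mathbf y-\mathbf z$ | $\mathbf z$ |
| $\eta_1,\eta_4$ | I, VI | $\mathbf x-\mathbf y$ | $\mathbf x$ |
| $\xi_5$ | IX | $\mathbf y-2\mathbf z$ | $\mathbf z$ |
| $\xi_1,\xi_2$ | I, III | $-\mathbf y$ | $\mathbf x$ |
| $\zeta_1$ | I | $\mathbf x-2\mathbf y$ | $\mathbf y$ |
| $\zeta_4,\zeta_5$ | VI, VII | $-\mathbf z$ | $\mathbf y$ |

*Proof.* **Saddle arcs.** Each of them issues from a saddle–saddle node, so its atom is read from the model. Apart from $\eta_2,\eta_5,\zeta_3,\zeta_6$, the atoms are direct products, and the listed cycles $\mu$ bound the factor. On $\eta_2$ and $\zeta_3$, the images of $\mathrm{pt}\times C_2$ and $B\times\mathrm{pt}$ give

$$2\mathbf y_{\rm I}=\mathbf y'_{\rm II}+\mathbf y''_{\rm II},\qquad \mathbf x_{\rm II}=2\mathbf x_{\rm IV},\tag{11}$$

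respectively. Here primes distinguish the tori of one chamber. Relations (11) give the required sums of the cycles $\mu$. The arcs $\eta_5,\zeta_6$ are treated in the same way.

**Tangency points.** By Lemma 3 and properness, all fibers near a tangency point lie in thin tubes around the pendulum orbits over it. On a tube, choose a circle-valued function $\vartheta$ that has degree 1 on the orbit and increases along the flow. We use the same letter for its degree on cycles.

Let $\lambda_0$ be the fiber of the saddle arc ending at this point. It is $\mathbf x$ for $\eta_2,\eta_5$ and $\mathbf z$ for $\xi_4$. Then $\vartheta(\lambda_0)=1$. On the two boundary arcs ending at the point, $\vartheta(v)=0$ and $\vartheta$ is positive on the core. So $(v,\lambda_0)$ is a basis, and the core is $\lambda_0$ modulo $v$.

In II and V it follows that $v=\pm(\mathbf y+t\mathbf x)/2$ with $t$ odd. In X it follows that $v=\pm(\mathbf y+t\mathbf z)$ with $t$ an integer. Now take the degree of $(\operatorname{sgn}M_3)\phi$ from Lemma 6.

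- On $v$ it is zero.
- On $\lambda_0$ it equals its value on the core, which is a positive integer $d$.
- On a rotation from $P_3$ it is 1. Hence on $\mathbf y$ it is 2 in II and V, where $\mathbf y$ covers the rotation twice, and 1 in X.

Thus $2+td=0$ in the first case and $1+td=0$ in the second. Both give $t=-1$, which proves the first two rows of Table 3.

Consequently $\vartheta(\mathbf y)=1$ in II, V and X. By (11), $\vartheta(\mathbf y)=1$ in I, and likewise in VI. The relation $\mathbf y_{\rm IX}=\mathbf y'_{\rm X}+\mathbf y''_{\rm X}$ on $\xi_4$ gives $\vartheta(\mathbf y)=2$ in IX. Since $v$ generates the kernel of $\vartheta$, the next two rows follow.

**The remaining nodes with $s<0$.** In the models $A\times A$ and $A\times B$, the circle of a collapsing factor is the vanishing cycle, and the circle of the other factor is the core. Here our orientation coincides with that of Lemma 5.

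At $(-a,b-a)$, the cycle $\mathbf q$ is the fiber over $\zeta_2$, so $\mathbf q=\mathbf y$. From $\mathbf p\wedge\mathbf q=1$ we get $\mathbf p\equiv\mathbf x\pmod{\mathbf y}$. This gives the row $\xi_1,\xi_2$.

At $(-a,-a-b)$ we then have $\mathbf q=\pm\mathbf y$ and $\mathbf p=\mathbf x+t\mathbf y$ for some integer $t$. The condition $\mathbf p\wedge\mathbf q=1$ gives $\mathbf q=\mathbf y$. So on $\zeta_1$ the cycle $\mathbf x+t\mathbf y$ vanishes, and the core is $\mathbf y$.

At $(-b,-a-b)$, the row $\eta_1$ gives $\mathbf q=\pm(\mathbf x-\mathbf y)$ and $\mathbf p\equiv\mathbf x\pmod{\mathbf q}$. Here $\mathbf p\wedge\mathbf q=-1$, so $\mathbf q=\mathbf x-\mathbf y$. This cycle is again the core on $\zeta_1$. Hence $\mathbf x-2\mathbf y$ is a multiple of $\mathbf x+t\mathbf y$, and $t=-2$.

**The remaining nodes with $s>0$.** Here our orientation is opposite to that of Lemma 5, so $\mathbf p\wedge\mathbf q=-1$ at both nodes.

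At $(a,a-b)$, the cycle $\mathbf p$ is the fiber over $\xi_3$. So $\mathbf p=\mathbf z$ and $\mathbf q\equiv\mathbf y\pmod{\mathbf z}$, which is the last row of Table 3.

At $(b,b-a)$ we then have $\mathbf p=\pm\mathbf z$ and $\mathbf q\equiv\mathbf y\pmod{\mathbf z}$, so $\mathbf p=\mathbf z$. But $\mathbf p$ is the core on $\eta_4$. Hence $-\mathbf x+j\mathbf y\equiv\mathbf x\pmod{\mathbf x-\mathbf y}$, and $j=2$. This proves (10). ∎

## 4. Isoenergy manifolds and marked molecules

The function $h_-$ is increasing on each half-line, and $h_+$ has extrema $\pm2\sqrt{ab}$. At a critical point of $h_K$, the number $y=s^2$ satisfies

$$3y-4(a^2+b^2)+6a^2b^2/y-a^4b^4/y^3=0$$

(compare [10]). The left side has derivative $3(1-a^2b^2/y^2)^2$ and is negative at $y=a^2$. So $h_K$ is monotone on $\delta_1$ and $\delta_2$, and has a single minimum $h_0$ on $\delta_3$. By Table 1, $a+b<h_0<2a$.

Call $h$ *non-singular* if it differs from $\pm(a+b)$, $\pm(a-b)$, $\pm2\sqrt{ab}$, $\pm2b$, $2a$ and $h_0$. For such $h$, the line $h=\mathrm{const}$ meets the arcs transversally. The level $Q_h=\{H=h\}\subset\mathcal O$ is then a closed 3-manifold on which $S$ is a Bott function.

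Table 4 encodes each component of $Q_h$ by the word of arcs that it crosses. In the table, $e_-$ stands for $\xi_1$ if $h<b-a$ and for $\zeta_2\xi_2$ if $h>b-a$. Similarly, $e_+$ stands for $\zeta_4$ if $h<a-b$ and for $\xi_3\zeta_5$ if $h>a-b$.

**Table 4.** Components of $Q_h$.

| Sign of $s$ | Interval of $h$ | Components |
|---|---|---|
| $-$ | $(-a-b,\,-2\sqrt{ab})$ | $\eta_1\zeta_1$ and $\zeta_1e_-$ |
| $-$ | $(-2\sqrt{ab},\,-2b)$ | $\eta_1e_-$ |
| $-$ | $(-2b,\,a-b)$ | $\delta_1\eta_2e_-$ |
| $-$ | $(a-b,\,\infty)$ | $\delta_1\zeta_3\eta_3\xi_2$ |
| $+$ | $(b-a,\,2b)$ | $\eta_4e_+$ |
| $+$ | $(2b,\,2\sqrt{ab})$ | $\delta_2\eta_5e_+$ |
| $+$ | $(2\sqrt{ab},\,a+b)$ | $\delta_2\eta_5\zeta_7\zeta_7e_+$ |
| $+$ | $(a+b,\,h_0)$ | $\delta_2\zeta_6\eta_6\xi_4\zeta_8\zeta_5$ |
| $+$ | $(h_0,\,2a)$ | $\delta_2\zeta_6\eta_6\xi_4\delta_3$ and two copies of $\delta_3\zeta_8\zeta_5$ |
| $+$ | $(2a,\,\infty)$ | $\delta_2\zeta_6\eta_6\xi_5$ and two copies of $\delta_3\zeta_8\zeta_5$ |

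We recall the marks [12, Ch. 4]. On a boundary torus of an atom, write the cycle $\lambda$ of the neighbouring atom as $l\lambda+m\mu$, and call $l/m$ the *slope*.

- If $m\ne0$, the edge has the marks $r=l/m \bmod 1$ and $\varepsilon=\operatorname{sgn}m$. If $m=0$, it has $r=\infty$ and $\varepsilon=\operatorname{sgn}l$.
- Cut all edges with finite $r$. A resulting piece that contains no atom $A$ is a *family*.
- The mark $n$ of a family is the sum of the integer parts of the slopes on its boundary, plus terms from its inner edges. These terms vanish when the two cycles $\mu$ on the edge are opposite.

The Fomenko–Zieschang theorem states that two such foliated manifolds are *Liouville equivalent* if and only if their marked molecules coincide. The equivalence is a fiberwise homeomorphism that preserves the orientation and the directions of the critical circles. The theorem concerns only the gluing of atoms, so the degeneration of the symplectic form does not affect it.

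In Table 5, a plain dash denotes edges with $r=0$, $\varepsilon=1$. The sign $\ominus$ denotes edges with $r=0$, $\varepsilon=-1$. A dash labelled $1/2$ or $\infty$ denotes edges with that $r$ and $\varepsilon=1$. The mark $n$ is given in square brackets and applies to each copy of a repeated atom. In $W_{10}$ and $W_{11}$, the bracketed atoms are joined by two edges. In $W_{12}$, each atom of the first pair $2B$ is joined to each atom of the second pair.

We write $\mathrm{Nil}$ for the circle bundle over $T^2$ with Euler number $\pm1$.

**Table 5.** Marked molecules.

| | Words | Molecule | Manifold |
|---|---|---|---|
| $W_1$ | $\eta_1\zeta_1,\ \zeta_1\xi_1,\ \eta_1\xi_1,\ \eta_4\zeta_4$ | $A-A$ | $S^3$ |
| $W_2$ | $\zeta_1\zeta_2\xi_2,\ \eta_1\zeta_2\xi_2,\ \eta_4\xi_3\zeta_5$ | $A-B\overset{\infty}{-}2A$ | $S^1\times S^2$ |
| $W_3$ | $\delta_1\eta_2\xi_1$ | $2A-B[1]-A$ | $S^3$ |
| $W_4$ | $\delta_2\eta_5\zeta_4$ | $2A-B[0]\overset{1/2}{-}A$ | $S^3$ |
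| $W_5$ | $\delta_3\zeta_8\zeta_5$ | $2A-B[2]-A$ | $\mathbb RP^3$ |
| $W_6$ | $\delta_1\eta_2\zeta_2\xi_2$ | $2A-B[1]-B\overset{\infty}{-}2A$ | $S^1\times S^2$ |
| $W_7$ | $\delta_2\eta_5\xi_3\zeta_5$ | $2A-B[0]\overset{1/2}{-}B\overset{\infty}{-}2A$ | $S^1\times S^2$ |
| $W_8$ | $\delta_1\zeta_3\eta_3\xi_2$ | $2A-2A^*[-1]\ominus C_2[0]-2A$ | $L(4,1)$ |
| $W_9$ | $\delta_2\zeta_6\eta_6\xi_5$ | $2A-2A^*[-1]\ominus C_2[-4]-2A$ | $S^1\times S^2$ |
| $W_{10}$ | $\delta_2\eta_5\zeta_7\zeta_7\zeta_4$ | $2A-B[1]-(B\overset{\infty}{-}B)[2]-A$ | $\mathrm{Nil}$ |
| $W_{11}$ | $\delta_2\eta_5\zeta_7\zeta_7\xi_3\zeta_5$ | $2A-B[1]-(B\overset{\infty}{-}B)[2]-B\overset{\infty}{-}2A$ | $\mathrm{Nil}\,\#\,(S^1\times S^2)$ |
| $W_{12}$ | $\delta_2\zeta_6\eta_6\xi_4\zeta_8\zeta_5$ | $2A-2A^*[-1]\ominus C_2[-2]-2B[-1]\ominus2B[0]-2A$ | $\Gamma$ |
| $W_{13}$ | $\delta_2\zeta_6\eta_6\xi_4\delta_3$ | $2A-2A^*[-1]\ominus C_2[-2]-2B[1]-4A$ | $S^1\times S^2$ |

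**Theorem 3.** *For all $a>b>0$ and all non-singular $h$, the marked molecules and the topological types of the components of $Q_h$ are given by Tables 4 and 5. The 13 foliations are pairwise inequivalent, even if orientation may be reversed.*

*All 13 occur as $a/b$ varies. If $a/b\ne3$ and $a/b\ne3+2\sqrt2$, exactly 11 occur: $W_3$ is present for $a/b<3$ and $W_4$ for $a/b>3$, while $W_7$ is present for $a/b<3+2\sqrt2$ and $W_{10}$ for $a/b>3+2\sqrt2$.*

*The manifold $\Gamma$ is obtained from $\Sigma\times S^1$, where $\Sigma$ is a torus with two holes, by gluing its two boundary tori so that the fibers have intersection number $\pm2$. It is irreducible and is not Seifert fibered.*

*Proof.* **Marks.** The graphs follow from Table 4 and the models of Lemma 4. For an edge, $m$ is the intersection number of the cycles $\lambda$ at its beginning and at its end.

On the edges $\zeta_2\xi_2$, $\xi_3\zeta_5$ and $\zeta_7\zeta_7$ these two cycles coincide, so $r=\infty$ and $\varepsilon=1$. On $\zeta_7\zeta_7$ the cycles $\mu$ are opposite. For the other edges, Theorem 2 gives Table 6, where slopes are shown only at ends that belong to families. For example, on $\eta_5\zeta_4$ we have $\mathbf z=\mathbf x+2(\mathbf y-\mathbf x)$, so $m=2$ and the slope is $1/2$.

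**Table 6.** Edges with finite $r$.

| Edges | $m$ | Slope at beginning | Slope at end |
|---|---|---|---|
| $\eta_1\zeta_1,\ \zeta_1\xi_1,\ \eta_1\xi_1,\ \eta_4\zeta_4,\ \eta_1\zeta_2,\ \zeta_1\zeta_2,\ \eta_4\xi_3$ | 1 | | |
| $\delta_1\eta_2,\ \delta_2\eta_5$ | 1 | | 0 |
| $\eta_2\xi_1,\ \eta_2\zeta_2,\ \xi_4\delta_3$ | 1 | 1 | |
| $\eta_5\zeta_7$ | 1 | 1 | 0 |
| $\eta_5\zeta_4,\ \eta_5\xi_3$ | 2 | $1/2$ | |
| $\zeta_7\zeta_4,\ \zeta_7\xi_3$ | 1 | 2 | |
| $\delta_1\zeta_3,\ \delta_2\zeta_6$ | 1 | | $-1$ |
| $\zeta_3\eta_3,\ \zeta_6\eta_6,\ \xi_4\zeta_8$ | $-1$ | 0 | 0 |
| $\eta_3\xi_2,\ \zeta_8\zeta_5$ | 1 | 0 | |
| $\eta_6\xi_4$ | 1 | $-1$ | $-1$ |
| $\eta_6\xi_5$ | 1 | $-2$ | |
| $\delta_3\zeta_8$ | 1 | | 1 |

Summing the integer parts of the slopes gives the marks $n$ of Table 5.

**Manifolds.** If a solid torus is attached with $|m|=1$, the Seifert fibration extends over it with no new singular fiber. A Seifert manifold over a disc with at most one singular fiber is a solid torus. Its meridian is found from the relation among the cycles $\mu$. This gives three reductions.

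- The piece $\delta_1\eta_2$ or $\delta_2\eta_5$ is a solid torus with meridian $\mathbf x-\mathbf y$, the same as for $\eta_1$ or $\eta_4$.
- The piece $\delta_1\zeta_3$ or $\delta_2\zeta_6$ is a pair of solid tori with meridians $\mathbf y-2\mathbf x$.
- The piece $\xi_4\delta_3$ is a pair of solid tori with meridians $\mathbf y-2\mathbf z$, the same as for $\xi_5$.

The piece $B\overset{\infty}{-}2A$ contains a non-separating sphere, lying over a path between the two filled boundary circles of $B$. Cutting along it shows that the piece is the connected sum of $S^1\times S^2$ and a solid torus with meridian $\lambda$.

The manifold of $W_1$ is $S^3$, since $m=1$. The reductions then give $S^3$ for $W_3,W_4$ and $S^1\times S^2$ for $W_2,W_6,W_7$.

The molecules $W_5$, $W_8$, $W_9$ reduce to circle bundles over $S^2$, with slopes $(1,1,0)$, $(2,2,0,0)$ and $(2,2,-2,-2)$. Up to sign, their Euler numbers are $2$, $4$ and $0$. The manifold of $W_{13}$ is that of $W_9$. The molecule $W_{10}$ reduces to a circle bundle over $T^2$ with slopes $(-1,2)$, which is $\mathrm{Nil}$. The molecule $W_{11}$ adds a summand $S^1\times S^2$.

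In $W_{12}$, each of the two pieces $\zeta_8\zeta_5$ is $T^2\times[0,1]$, with $\mathbf y'=\mathbf y''$ and $\mathbf z'=-\mathbf z''$ on its ends. These pieces join the two atoms over $\xi_4$ into $\Sigma\times S^1$ with fiber $\pm\mathbf z$.

The piece $\delta_2\zeta_6\eta_6$ is also $T^2\times[0,1]$, with $\mathbf x'=\mathbf x''$ and $\mathbf y'+\mathbf y''=4\mathbf x$. By (10), $\mathbf z'+\mathbf z''=2\mathbf x$, so the two fibers have intersection number $\pm2$. The product $\Sigma\times S^1$ is irreducible, has incompressible boundary, and has a unique Seifert fibration up to isotopy. Since the fibers do not match, $\Gamma$ is irreducible and is not Seifert fibered.

**Distinctness.** The unmarked molecules coincide only within the groups $\{W_2,W_3,W_4,W_5\}$, $\{W_6,W_7\}$ and $\{W_8,W_9\}$, so there are eight of them. Within each group, the foliations differ in the manifold or in the presence of an edge with $r=1/2$. Neither feature depends on the orientation.

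The conditions on $a/b$ follow from Table 4 by comparing $a-b$ with $2b$ and with $2\sqrt{ab}$. ∎

**Remark.** The row $W_5$ can be checked independently. For fixed $s>a$, the third component of $\mathbf f\times\mathbf g$ is positive on all of $SO(3)$. So (4) determines $\mathbf M$ up to sign, and the level $S=s$ is two copies of $\mathbb RP^3$. This level crosses the same arcs $\delta_3,\zeta_8,\zeta_5$.
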